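\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}

\title{De Finetti's Control for L\'evy-Driven Surplus Processes:\\ A Band Strategy Is Always Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a band strategy is optimal in de Finetti's dividend problem for every L\'evy process for which the value is finite. Jumps may go in both directions, and no shape or smoothness condition is placed on the L\'evy measure. The theorem also allows state-dependent volatility and a state-dependent drift that switches at finitely many thresholds. The optimal bands for all discount rates are the level sets of a single function, and for each initial capital the optimal surplus process is unique for all but countably many discount rates.
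\end{abstract}

\section{Introduction}\label{sec:intro}

The dividend problem of de Finetti \cite{DF} asks how a company should pay out its surplus so as to maximize the expected discounted dividends before ruin. Its basic structural question is what an optimal strategy looks like. For diffusions, \cite{SLG} gave conditions under which one pays everything above a barrier. For a refracted skew Brownian motion, \cite{GLZ} gave sufficient conditions for barrier and two-band strategies to be optimal, found one of these types in each numerical example, and proposed state-dependent volatility and jumps for further study.

For models with jumps, the general answer is expected to be a band strategy. This goes back to \cite{Miy} in discrete time and to \cite{Ger} for the Cram\'er--Lundberg process; see \cite{AM05,Sch} for later proofs. Interest was added in \cite{AT,Zhu}, and \cite{AM10} obtained limits of band strategies in a model with investment. For spectrally negative L\'evy processes, \cite{APP07,Loe,LR} found conditions for a single barrier, and \cite{APP15} constructed the value function band by band from scale functions. For spectrally positive L\'evy processes a barrier is optimal \cite{BKY}. All these continuous-time results concern jumps in one direction.

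For jumps in both directions, barrier optimality was stated in \cite{YY,YYS} under complete monotonicity or log-convexity assumptions; see \cite{Nob21} for reservations about the proofs. General L\'evy processes have been treated in related convex problems, where ruin is prevented by capital injection \cite{Nob21,Nob26} or replaced by a convex running cost \cite{NY}. Band strategies are also known to be optimal when the surplus is observed only at Poisson times \cite{ABT}. As far as we know, Gerber's theorem has not been extended to the original problem with two-sided jumps.

There are two obstacles. Without scale functions there is no candidate value function to verify, and the true one need not be concave, differentiable or even continuous. Moreover, barriers may accumulate, so that it is not clear how to define a band strategy.

We now introduce the model. On a filtered probability space satisfying the usual conditions, let $B$ be an $(\cF_t)$-Brownian motion. Let $Z$ be an $(\cF_t)$-L\'evy process with L\'evy measure $\Pi$, equal to the compensated sum of its jumps of modulus at most $1$ plus the sum of its other jumps. With cumulative dividends $D$, the surplus is
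\begin{equation}\label{sde}
U_t=x+\int_0^t\mu(U_s)\,\dd s+\int_0^t\sigma(U_s)\,\dd B_s+Z_t-D_t,\qquad t\ge0.
\end{equation}
The coefficients are extended to $(-\infty,0)$ by their values at $0$. Our only assumptions are the following.
\begin{itemize}
\item[(H1)] $\sigma$ is Lipschitz. There is a finite, possibly empty, set of thresholds $\cP\subset(0,\infty)$ on which $\sigma\neq0$, such that $\mu$ is right-continuous and is Lipschitz on each component of $[0,\infty)\setminus\cP$.
\item[(H2)] $\int_{(1,\infty)} z\,\Pi(\dd z)<\infty$, and $\mu(y)\le C+q_0y$ on $[0,\infty)$ for some $C$ and $q_0\ge0$. The discount rate satisfies $q>q_0$.
\end{itemize}
Constant coefficients give every L\'evy process whose upward jumps are integrable at infinity. For any other L\'evy process the value is infinite when $x>0$. Interest income, Brownian investment returns and refracted jump-diffusions are also included.

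For a closed set $F\subset[0,\infty)$ containing $0$, we define the band strategy $\pi_F$ as the strategy with the largest surplus among those that keep the surplus out of $(0,\infty)\setminus F$. We show that it exists for every such $F$. Writing $V_*$ for the value function, our main result, Theorem \ref{thm:main}, says that
\[
F_q:=\{0\}\cup\{y>0:\ x\mapsto V_*(x)-x\text{ is not constant in any neighbourhood of }y\}
\]
is compact and that $\pi_{F_q}$ is optimal for every initial capital. Theorem \ref{thm:index} shows that there is one function $\kappa$ such that $\pi_{\{\kappa\ge q\}}$ is optimal for every $q$, in the spirit of indexability \cite{Whi}. Theorem \ref{thm:unique} gives uniqueness outside a countable set of discount rates.

Our approach starts from two familiar devices. We rewrite dividends as a running reward, and we first allow payments only at Poisson times, as in \cite{ABT,Nob26}. The new step is the one-sided estimate \eqref{key} for the gain from a payment. It is uniform in the Poisson rate and uses only that the dynamics preserve order. It plays a role similar to that of the Lewy--Stampacchia inequality \cite{LS} in obstacle problems. In the limit it shows that the generator applied to $V_*$ is a locally bounded, right-continuous function, however irregular $V_*$ is. This is enough to verify $\pi_{F_q}$ by approximating it from above. We do not treat the local time term of \cite{GLZ}, for which the running reward is a measure.

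Section \ref{sec:prelim} formulates the problem and collects properties of the surplus process. Section \ref{sec:hjb} solves the Hamilton--Jacobi--Bellman (HJB) equation and proves a verification lemma. Band strategies are constructed and shown to be optimal in Section \ref{sec:band}, and Section \ref{sec:index} studies their dependence on $q$. Section \ref{sec:ex} contains examples. Proofs of auxiliary lemmas are in Appendix \ref{app}.

\section{Properties of the surplus process}\label{sec:prelim}

In this section we state the control problem and four lemmas about \eqref{sde}. The letter $C$ denotes a constant that may change from line to line.

An \emph{admissible strategy} with initial capital $x\ge0$ is a pair $\pi=(U,D)$ of adapted c\`adl\`ag processes satisfying \eqref{sde}, where $D$ is nondecreasing, $D_{0-}=0$ and
\begin{equation}\label{adm}
\int_{[0,\infty)}\one_{\{U_t<0\}}\,\dd D_t=0.
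\end{equation}
Thus no payment leaves a negative surplus. With ruin time $T:=\inf\{t\ge0:U_t<0\}$, put
\[
V_\pi(x):=\E\int_{[0,T]}e^{-qt}\,\dd D_t,\qquad V_*(x):=\sup_\pi V_\pi(x).
\]
Strategies are continued after $T$ only for convenience. Discounted terms at an infinite time are zero.

Write $X^{S,\xi}$ for the solution with $D=0$ started from $\xi$ at time $S$, and $X^x:=X^{0,x}$. Under $\PP_x$, $X$ stands for $X^x$ and $\tau$ for its ruin time. The first lemma is proved in Appendix \ref{app1}.

\begin{lem}\label{lem:sde}
Let $S$ be a finite stopping time and let $\xi$ be $\cF_S$-measurable.
\begin{enumerate}
\item $X^{S,\xi}$ exists as a strong solution and is unique, and $X$ is a strong Markov process.
\item Every admissible $U$ satisfies $U\le X^{S,\xi}$ on $[S,\infty)$ on the event $\{U_S\le\xi\}$, and $\int_0^\infty\one_{\cP}(U_t)\,\dd t=0$.
\item If $y_n>x$ and $y_n\downarrow x$, then almost surely $X^{y_n}_t>X^x_t$ and $X^{y_n}_t\downarrow X^x_t$ for all $t$.
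\item $\E_x\sup_{s\le t}X_s^+\le C_t(1+x^+)$. Uniformly for $x$ in a compact subset of $[0,\infty)$, we have $\E_x|X_t^+-x|\to0$ as $t\downarrow0$, and $\PP_x(\sup_{s\le t}|X_s-x|\ge\delta)\le C_\delta t$ for each $\delta>0$.
\end{enumerate}
\end{lem}

For $y\ge0$ define $p(y):=y$ and
\begin{gather*}
\nu(y):=\Pi([-1,-y)),\qquad k(y):=\int_{[-1,0)}(y+z)^-\,\Pi(\dd z)=\int_y^\infty\nu(u)\,\dd u,\\
g(y):=\mu(y)+\int_{|z|>1}\big((y+z)^+-y\big)\,\Pi(\dd z),\qquad f(y):=g(y)+k(y)-qy.
\end{gather*}
Then $|g(y)|\le C(1+y)$ and $g(y)\le C+q_0y$, while $k(0)$ may be infinite. Except for $\mu$ and $\sigma$, \emph{all functions on $[0,\infty)$ are extended by $0$ to $(-\infty,0)$}. The next lemma, proved in Appendix \ref{app2}, expresses dividends through the running reward $f$.

\begin{lem}\label{lem:run}
For every admissible strategy,
\begin{equation}\label{mart}
U^+_{t\wedge T}+D_{t\wedge T}-\int_0^{t\wedge T}(g+k)(U_s)\,\dd s
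\end{equation}
is a martingale, $\E[U_t;t<T]\le C(1+x+t)e^{q_0t}$, and
\begin{equation}\label{run}
V_\pi(x)=x+\E\int_0^Te^{-qt}f(U_t)\,\dd t.
\end{equation}
Moreover, for $\lambda\ge0$,
\begin{equation}\label{comp}
\begin{split}
\E\int_0^Te^{-\lambda t}k(U_t)\,\dd t&=\E\big[e^{-\lambda T}U_T^-;\,T<\infty,\ \Delta Z_T\ge-1\big]\le1,\\
\E\int_0^Te^{-\lambda t}\nu(U_t)\,\dd t&\le\E\big[e^{-\lambda T};\,T<\infty\big],
\end{split}
\end{equation}
and $U_T^-\le|\Delta Z_T|$ on $\{T<\infty\}$.
\end{lem}

By Blumenthal's law, $\PP_0(\tau>0)$ is $0$ or $1$. Set
\[
I:=[0,\infty)\ \text{ if }\PP_0(\tau>0)=1,\qquad I:=(0,\infty)\ \text{ otherwise.}
\]
For L\'evy processes the following fact is a consequence of Rogozin's theorem \cite{Rog}. Appendix \ref{app3} gives a direct proof for \eqref{sde}.

\begin{lem}\label{lem:zero}
If $0\in I$, then $k(0)<\infty$.
\end{lem}

For $\lambda>q_0$ let $R_\lambda\phi(x):=\E_x\int_0^\tau e^{-\lambda t}\phi(X_t)\,\dd t$. Let $\cC$ be the cone of nonnegative nondecreasing functions on $[0,\infty)$ of at most linear growth. Lemma \ref{lem:sde}(iii), and Lemma \ref{lem:run} with $D=0$, give
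\begin{equation}\label{res}
R_\lambda\cC\subset\cC,\qquad R_qf=-p,\qquad rR_{q+r}p=p+R_{q+r}f\quad(r>0).
\end{equation}
Our last lemma is proved in Appendix \ref{app4}.

\begin{lem}\label{lem:fr}
For $r\ge1$ let $f_r:=rR_{q+r}f$.
\begin{enumerate}
\item There are $C$ and $y_0$, independent of $r$, with $-C(1+p)\le f_r\le Cr$ on $[0,\infty)$ and $f_r\le0$ on $[y_0,\infty)$.
\item The $f_r$ are uniformly bounded on compact subsets of $I$. As $r\to\infty$, $f_r\to f$ uniformly on compact subsets of $I\setminus\cP$.
\end{enumerate}
\end{lem}

\section{Conditions for optimal dividend strategies}\label{sec:hjb}

If $\mathcal A$ is the generator of $X$, the HJB equation reads $\max\{(\mathcal A-q)V,\,1-V'\}=0$. In this section we solve it in a form that involves no derivatives, and show that the solution bounds the value of every strategy.

\subsection{Payments at Poisson times}

Write $\cM G(y):=\sup_{0\le z\le y}G(z)$, and for $r\ge1$ put $\Phi_rw:=\cM R_{q+r}(f+rw)$. The function $R_{q+r}f$ is bounded above, and it is nonnegative at $0$ by \eqref{res}. Hence $\Phi_r$ maps the set of bounded elements of $\cC$ into itself. It is a contraction in the supremum norm, with constant $r/(q+r)$. Let $v_r$ be its fixed point, and put
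\[
G_r:=R_{q+r}(f+rv_r),\qquad h_r:=r(v_r-G_r)=r(\cM G_r-G_r)\ge0.
\]
One may think of $p+v_r$ as the value when payments are allowed only at time $0$ and at the times of a Poisson process of rate $r$. Then $h_r/r$ is the gain from one opportunity to pay. The resolvent equation gives $G_r=R_q(f+h_r)$, so by \eqref{res}
\begin{equation}\label{pot}
p+G_r=R_qh_r.
\end{equation}

\begin{lem}\label{lem:pen}
\begin{enumerate}
\item For every $\delta\in(0,1]$ there is $C_\delta$, independent of $r$, with $v_r\le\delta+C_\delta R_q1$.
\item $v_r$ is constant on $[y_0,\infty)$.
\item For $0\le x\le y$,
\begin{equation}\label{key}
h_r(y)\le h_r(x)+\sup_{x\le z\le y}f_r(z)-f_r(y).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $k\le\delta\nu+\nu(\delta)$, we have $f\le C_\delta+\delta\nu$ for some $C_\delta>0$. By \eqref{comp}, $R_{q+r}\nu\le1-(q+r)R_{q+r}1$. So $\psi:=\delta+C_\delta R_q1\in\cC$ satisfies
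\[
R_{q+r}(f+r\psi)\le C_\delta R_{q+r}(1+rR_q1)+\delta R_{q+r}(\nu+r)\le\psi.
\]
Thus $\Phi_r\psi\le\psi$, and iteration gives $v_r\le\psi$.

(ii) For $y\ge y_0$ we have $G_r(y)\le\frac r{q+r}v_r(\infty)$. Hence $v_r(\infty)\le\max\{v_r(y_0),\frac r{q+r}v_r(\infty)\}$, which forces $v_r(\infty)=v_r(y_0)$.

(iii) The function $rG_r-f_r=r^2R_{q+r}v_r$ is nondecreasing. Therefore
\[
r\big(G_r(z)-G_r(y)\big)\le f_r(z)-f_r(y)\qquad\text{for }x\le z\le y.
\]
For $z\le x$ we get $r(G_r(z)-G_r(y))\le h_r(x)+r(G_r(x)-G_r(y))\le h_r(x)+f_r(x)-f_r(y)$. Now take the supremum over $z\le y$.
\end{proof}

\subsection{Solution of the HJB equation}

\begin{thm}[HJB equation]\label{thm:hjb}
Every sequence $r\to\infty$ has a subsequence along which $v_r$ converges pointwise to a function $\bar v$ with the following properties. Let $v(y):=\bar v(y+)$ and $W:=p+v$. Let $F_q$ consist of $0$ and the points $y>0$ near which $v$ is not constant.
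\begin{enumerate}
\item $v$ is a bounded element of $\cC$, the set $F_q$ is compact, and $v(0)=0$ if $0\notin I$.
\item There is a right-continuous $h:I\to[0,\infty)$, bounded on compact subsets of $I$, such that
\begin{equation}\label{dynkin}
W(x)=\E_x\Big[e^{-q\theta}W(X_\theta)+\int_0^\theta e^{-qt}h(X_t)\,\dd t\Big]
\end{equation}
for every $x\ge0$ and every stopping time $\theta$ such that $X$ stays in a fixed compact subset of $I$ on $[0,\theta)$.
\item $h=0$ on $(F_q\cap I)\setminus\cP$.
\item If $y>0$ and $X^y$ enters $(-\infty,y)$ immediately almost surely, then $v$ is continuous at $y$.
\end{enumerate}
\end{thm}

Part (ii) says that $(\mathcal A-q)W=-h\le0$, and (iii) is the complementarity condition. Theorem \ref{thm:main} will show that $W=V_*$, so that $F_q$ is the set defined in Section \ref{sec:intro}.

\begin{proof}
We first bound $h_r$ on compact subsets of $I$, uniformly in $r$. If $0\in I$, this follows from $h_r(0)=0$, \eqref{key} and Lemma \ref{lem:fr}(ii). Otherwise fix $0<3\varepsilon<N$ and $y\in[3\varepsilon,N]$. By \eqref{key}, $h_r\ge h_r(y)-C$ on $[\varepsilon,3\varepsilon]$, with $C$ independent of $r$ and $y$. By \eqref{pot},
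\[
\big(h_r(y)-C\big)\,R_q\one_{[\varepsilon,3\varepsilon]}(2\varepsilon)\le R_qh_r(2\varepsilon)\le2\varepsilon+v_r(2\varepsilon).
\]
The resolvent on the left is positive, and the right side is bounded by Lemma \ref{lem:pen}(i). This gives the bound.

The function $f-\mu$ is continuous and nonincreasing on $I$. So, for a large constant $L$, $\varphi(y):=Ly-f(y)$ is continuous and nondecreasing on each component of $I\setminus\cP$. On a compact interval $K\subset I\setminus\cP$, \eqref{key} gives
\begin{equation}\label{semi}
h_r(y)-\varphi(y)\le h_r(x)-\varphi(x)+\varepsilon_r\quad(x\le y\text{ in }K),\qquad\varepsilon_r:=2\sup_K|f_r-f|\to0.
\end{equation}
Thus on $K$ the function $h_r-\varphi$ is within $\varepsilon_r$ of its running infimum, which is monotone. By Helly's theorem and a diagonal argument, along a subsequence $v_r\to\bar v$ at every point of $[0,\infty)$ and $h_r\to\bar h$ at every point of $I$. The function $\bar h-\varphi$ is locally bounded on $I$ and nonincreasing on each component of $I\setminus\cP$. Hence $h(y):=\bar h(y+)$ exists and is right-continuous on $I$.

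(i) This follows from Lemma \ref{lem:pen}(i) and (ii). For the last claim, note that if $0\notin I$, then Lemma \ref{lem:sde}(iii) gives $R_q1(y)\to0$ as $y\downarrow0$. So $v(0)\le\delta$ for every $\delta>0$.

(ii) Suppose first that $\theta$ is bounded. Since $\theta\le\tau$, \eqref{pot} and the strong Markov property give \eqref{dynkin} for the pair $(p+G_r,h_r)$. We have $G_r=v_r-h_r/r\to\bar v$ on $I$, and $G_r(0)=v_r(0)$. Also $0\le p+G_r\le p+C$. By dominated convergence, \eqref{dynkin} holds for $(p+\bar v,\bar h)$.

Apply this identity to $X^{x+1/n}$ and the stopping time $\theta\wedge\inf\{t:X^{x+1}_t>N\}$, where $\theta$ is the given time for $X^x$. Before that time all these processes lie in one compact subset of $I$. They converge to $X^x$ strictly from above, so letting $n\to\infty$ gives the identity for the right limits $(W,h)$. Now let $N\to\infty$, using Lemma \ref{lem:sde}(iv). For unbounded $\theta$, apply the result to $\theta\wedge t$. The term $\E_x[e^{-qt}W(X_t);\theta>t]$ tends to $0$, and the other terms converge monotonically.

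(iii) If $0\in I$, then $h(0)\le\bar h(0)=0$. Let $y>0$ with $y\notin\cP$ and $h(y)>0$. Choose an interval $K=[y_1,y_2]\subset I\setminus\cP$ with $y_1<y<y_2$, $\bar h(y_2)>h(y)/2$ and $\varphi(y_2)-\varphi(y_1)<h(y)/4$. By \eqref{semi}, $h_r\ge h(y)/8$ on $K$ for large $r$ in the subsequence. Then $\sup_KG_r<v_r(y_2)$, so $v_r=\cM G_r$ is constant on $K$. Hence $y\notin F_q$.

(iv) Use \eqref{dynkin} at $y$ with $\theta:=1\wedge\inf\{t:X_t\notin[y-\delta,y+1]\}$. As $\delta\downarrow0$, almost surely $\theta\to0$ and eventually $X_\theta<y$. The reverse Fatou lemma gives $W(y)\le W(y-)$.
\end{proof}

\subsection{Verification}

Fix a subsequence as in Theorem \ref{thm:hjb}. For an admissible strategy, let $\hat U_t:=U_t$ for $t<T$ and $\hat U_t:=-1$ for $t\ge T$. The extra generality in the next lemma is needed in Section \ref{sec:index}.

\begin{lem}[Verification Lemma]\label{lem:ver}
Let $Y$ be the process $\hat U$ of an admissible strategy with initial capital $x$, or the maximum or minimum of two such processes. Let $\eta\ge0$ be a finite linear combination of functions $e^{-\lambda t}$ with $\lambda>q_0$. Then
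\begin{equation}\label{ver}
\Lambda_q(Y;\eta):=\eta(0)\bar v(x)+\E\int_0^\infty\Big[\big(\eta'(t)+q\eta(t)\big)\bar v(Y_t)-\eta(t)f(Y_t)\Big]\dd t\ \ge0.
\end{equation}
In particular, $V_*\le p+\bar v$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:sde}(ii), if $Y_{s+t}\ge0$, then $X^{s,Y_s}$ is not ruined by time $s+t$ and $Y_{s+t}\le X^{s,Y_s}_{s+t}$. Put
\[
a_r(s):=\E v_r(Y_s),\qquad b_r(s):=\E f_r(Y_s),\qquad c_r(s):=\int_0^\infty re^{-(q+r)t}a_r(s+t)\,\dd t.
\]
Since $v_r\in\cC$ and $rR_{q+r}v_r=G_r-f_r/r\le v_r-f_r/r$, the Markov property gives
\[
c_r(s)\le\E\big[rR_{q+r}v_r(Y_s)\big]\le a_r(s)-b_r(s)/r.
\]
As $Y_0\le x$, it also gives $c_r(0)\le rR_{q+r}v_r(x)\le v_r(x)+C(1+x)/r$. Now $c_r'=(q+r)c_r-ra_r\le qc_r-b_r$ almost everywhere. Multiplying by $\eta$ and integrating by parts,
\begin{equation}\label{verr}
\int_0^\infty\eta b_r\,\dd t\le\eta(0)c_r(0)+\int_0^\infty(\eta'+q\eta)c_r\,\dd t.
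\end{equation}

The functions $a_r$ converge boundedly to $\E\bar v(Y_\cdot)$, and the kernels $re^{-(q+r)t}$ form an approximate identity in $L^1$. So the last integral tends to $\E\int_0^\infty(\eta'+q\eta)\bar v(Y_t)\,\dd t$.

The process $Y$ spends no time in $\cP$. If $0\notin I$, the first sentence of the proof with $t=0$ shows that $\PP(Y_s=0)=0$ for each $s$. Hence $f_r(Y_s)\to f(Y_s)$ for almost all $(s,\omega)$. The lower bound $-C(1+Y_s^+)$ of Lemma \ref{lem:fr}(i) is integrable against $\eta$ by Lemma \ref{lem:run}. Fatou's lemma in \eqref{verr} now gives \eqref{ver}. The last claim is the case $\eta(t)=e^{-qt}$, together with \eqref{run}.
\end{proof}

\section{Optimal band strategies}\label{sec:band}

In this section we construct the band strategy of an arbitrary closed set and then prove the main theorem.

\subsection{Band strategies for closed sets}

Let $F\subset[0,\infty)$ be closed with $0\in F$. The components $(b,a)$ of $(0,\infty)\setminus F$, where $a\le\infty$, are the \emph{gaps} of $F$. Their left endpoints are the \emph{barriers}.

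\begin{defn}
The \emph{band strategy} $\pi_F=(U^F,D^F)$ is the admissible strategy such that $U^F$ never lies in a gap, and $U\le U^F$ for every admissible $U$ with the same initial capital that never lies in a gap.
\end{defn}

For constant coefficients, $D^F$ is the least cumulative payment that keeps $X-D^F$ out of the gaps. In that case $F=[0,b]$ gives the barrier strategy $D_t=\sup_{s\le t}(X_s-b)^+$. The set $F=[0,b_1]\cup[a_1,b_2]$ corresponds to the two-band strategy of \cite{GLZ}.

The construction uses the following lemma, proved in Appendix \ref{app5}. A superscript on a value indicates the discount rate.

\begin{lem}\label{lem:lim}
Let $\pi_n=(U^n,D^n)$ be admissible strategies with initial capital $x$ such that $U^n$ decreases to a limit $\bar U$. Then $U_t:=\bar U_{t+}$ is the surplus of an admissible strategy $\pi$, and $U=\bar U$ outside a countable set of times. If $q_n\to q>q_0$, then $V^{q_n}_{\pi_n}(x)\to V^q_\pi(x)$.
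\end{lem}

In this situation we write $\pi_n\downarrow\pi$.

For $n\ge1$, let $E_n$ be the union of the intervals $[b+2^{-n},a)$ over all gaps longer than $2^{-n}$. These intervals are at distance at least $2^{-n}$ from each other. Define the strategy $\pi_{F,n}=(U^n,D^n)$ as follows. The surplus evolves without dividends until the infimum of the times at which it lies in $E_n$. It is then in one of the closed intervals $[b+2^{-n},a]$. It is paid down to $b+2^{-n-1}$, and the procedure is repeated.

The payment times $S_1<S_2<\cdots$ do not accumulate. Indeed, $U^n\le X$ by Lemma \ref{lem:sde}(ii), so $\mu(U^n)$ and $\sigma(U^n)$ are bounded by $C(1+X^+)$. Thus $U^n+D^n$ would stay bounded up to a finite accumulation point, whereas $U^n_{S_j}+D^n_{S_j}\ge j2^{-n-1}$. So $\pi_{F,n}$ is admissible, and $U^n$ never lies in $E_n$.

\begin{prop}\label{prop:band}
The band strategy $\pi_F$ exists, and $\pi_{F,n}\downarrow\pi_F$. If closed sets $F_j$ decrease to $F$, then $\pi_{F_j}\downarrow\pi_F$.
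\end{prop}

\begin{proof}
We claim that every admissible $U$ that avoids $E_{n+1}$ satisfies $U\le U^n$. Suppose that the inequality holds at time $S_{j-1}$, and let $X'$ be the uncontrolled continuation of $U^n$ from that time. For $j=1$ take $X'=X^x$. Then $U\le X'$ from that time on, and $X'=U^n$ before $S_j$. If $S_j<\infty$, there are times $t_i\ge S_j$ with $t_i\to S_j$ and $X'_{t_i}\in[b+2^{-n},a)$, where $(b,a)$ is the gap used at $S_j$. So $U_{t_i}<a$. Since $U$ avoids $E_{n+1}$, we get $U_{t_i}<b+2^{-n-1}$. By right-continuity $U_{S_j}\le U^n_{S_j}$, and the claim follows by induction.

In particular $U^{n+1}\le U^n$, and Lemma \ref{lem:lim} applies. If $\bar U_t$ were in a gap, then $U^n_t$ would be in $E_n$ for large $n$. So $\bar U$ avoids the gaps, and so do its right limits, because the gaps are open. By the claim, the limiting surplus dominates every admissible surplus that avoids the gaps. The limit is therefore $\pi_F$.

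If $F_j\downarrow F$, maximality gives $U^F\le U^{F_{j+1}}\le U^{F_j}$. The limit from Lemma \ref{lem:lim} dominates $U^F$ and avoids the gaps of every $F_j$, hence those of $F$. So it equals $U^F$.
\end{proof}

\subsection{Optimality}

\begin{thm}[Optimality of the $F_q$-band]\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. Then the set $F_q$ is compact, and
\[
V_{\pi_{F_q}}(x)=V_*(x)=x+v(x)=x+\lim_{r\to\infty}v_r(x)\qquad\text{for all }x\ge0.
\]
Every closed set whose band strategy is optimal for all $x$ contains $F_q$.
\end{thm}

\begin{proof}
Let $v$, $W$, $h$ and $F:=F_q$ be as in Theorem \ref{thm:hjb}. Let $\pi_{F,n}=(U^n,D^n)$ have ruin time $T^n$.

We first show that each payment of $\pi_{F,n}$ lowers $W$ by exactly the amount paid. Since $v$ is constant on each gap $(b,a)$, this is clear unless the payment starts from $a$ itself. In that case the uncontrolled continuation enters $(-\infty,a)$ immediately. By the strong Markov property and Blumenthal's law, this has probability zero unless Theorem \ref{thm:hjb}(iv) applies at $a$. When it applies, $v(a)=v(a-)$, as required.

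Take $\varepsilon=0$ if $0\in I$, and $\varepsilon\in(0,1)$ otherwise. Let $\theta_n:=\inf\{t:U^n_t<\varepsilon\}\le T^n$. Before $\theta_n$ the surplus stays in the compact set $K:=[\varepsilon,1+\max F]\subset I$. Apply \eqref{dynkin} between successive payments and use the previous paragraph. For $\theta=S_j\wedge\theta_n$ this gives
\[
W(x)=\E\Big[\int_{[0,\theta]}e^{-qt}\,\dd D^n_t+\int_0^{\theta}e^{-qt}h(U^n_t)\,\dd t+e^{-q\theta}W(U^n_\theta)\Big].
\]
Since $W(U^n)$ is bounded, we may let $j\to\infty$ and obtain the same identity for $\theta=\theta_n$.

If $0\notin I$, the last term is at most $\omega:=W(\varepsilon)$. If $0\in I$, the uncontrolled process started from $0$ survives for a positive time. By the strong Markov property, $U^n_{T^n}<0$ almost surely on $\{T^n<\infty\}$. The last term then vanishes, and we set $\omega:=0$. In both cases
\begin{equation}\label{loss}
W(x)\le V_{\pi_{F,n}}(x)+\E\int_0^\infty e^{-qt}(h\one_K)(U^n_t)\,\dd t+\omega.
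\end{equation}

By Proposition \ref{prop:band} and Lemma \ref{lem:sde}(ii), almost surely and for almost every $t$, $U^n_t$ decreases to $U^F_t$, which is either negative or in $F\setminus\cP$. The bounded function $h\one_K$ is right-continuous at all such points, and it vanishes there by Theorem \ref{thm:hjb}(iii). So the expectation in \eqref{loss} tends to $0$, and Lemma \ref{lem:lim} gives $W(x)\le V_{\pi_F}(x)+\omega$. If $0\notin I$, then $\omega\to W(0)=0$ as $\varepsilon\downarrow0$. Together with Lemma \ref{lem:ver}, we obtain
\[
W\le V_{\pi_F}\le V_*\le p+\bar v\le W.
\]
Thus all these functions are equal. The limit $\bar v=v=V_*-p$ does not depend on the subsequence, so $v_r$ converges as $r\to\infty$.

Finally, suppose that $\pi_{F'}$ is optimal for all initial capitals, and let $x$ lie in a gap $(b,a)$ of $F'$. The strategy pays at least $x-b$ at time $0$, so $V_*(x)\le x-b+V_*(b)$. Hence $v$ is constant on $(b,a)$, and $F_q\subset F'$.
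\end{proof}

\begin{rem}
Enumerate the gaps of $F_q$, starting with the unbounded one, and remove only the first $j$ of them from $[0,\infty)$. This gives a strategy with at most $j$ bands. By Proposition \ref{prop:band} and Lemma \ref{lem:lim}, its value tends to $V_*(x)$ for every $x$ as $j\to\infty$.
\end{rem}

\section{Dependence on the discount rate}\label{sec:index}

In this section the model is fixed and $q$ varies in $(q_0,\infty)$. We indicate the discount rate by a superscript.

\begin{thm}[Optimality of level sets]\label{thm:index}
If $q_0<q<q'$, then $V_*^q-V_*^{q'}$ is nonnegative and nondecreasing, and $F_{q'}\subset F_q$. Define $\kappa:[0,\infty)\to[q_0,\infty]$ by
\[
\kappa(y):=\sup\{q>q_0:y\in F_q\},\qquad\sup\emptyset:=q_0.
\]
For every $q>q_0$ the set $\{\kappa\ge q\}$ is compact, and its band strategy is optimal at rate $q$ for every initial capital.
\end{thm}

\begin{proof}
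For $x\le y$ we have
\[
\cM G(y)-\cM G(x)=\Big(\sup_{x\le z\le y}\ \inf_{0\le u\le x}\big(G(z)-G(u)\big)\Big)^+.
\]
Hence $G_1-G_2\in\cC$ implies $\cM G_1-\cM G_2\in\cC$. Choose $r,r'\ge1$ with $q+r=q'+r'=:\lambda$. If $w_2$ and $w_1-w_2$ are bounded elements of $\cC$, then by \eqref{res}
\[
R_\lambda(f^q+rw_1)-R_\lambda(f^{q'}+r'w_2)=R_\lambda\big((q'-q)(p+w_2)+r(w_1-w_2)\big)\in\cC.
\]
So $\Phi^q_rw_1-\Phi^{q'}_{r'}w_2\in\cC$. Iterating from $w_1=w_2=0$ and then letting $\lambda\to\infty$ gives $v^q-v^{q'}\in\cC$. In particular $v^{q'}$ is constant on every interval on which $v^q$ is, so $F_{q'}\subset F_q$.

Let $q_n$ increase strictly to $q$. The compact sets $F_{q_n}$ decrease to $F:=\{\kappa\ge q\}$. By Proposition \ref{prop:band}, Lemma \ref{lem:lim} and Theorem \ref{thm:main},
\[
V^q_{\pi_F}(x)=\lim_nV_*^{q_n}(x)\ge V_*^q(x).\qedhere
\]
\end{proof}

The next result compares arbitrary optimal strategies. Its proof adapts the lattice argument of \cite{Top}. Note that $\hat U^+_t=U_t\one_{\{t<T\}}$.

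\begin{thm}[Comparison and uniqueness]\label{thm:unique}
Fix the initial capital $x\ge0$.
\begin{enumerate}
\item If $(U^1,D^1)$ is optimal at rate $q$ and $(U^2,D^2)$ is optimal at rate $q'>q$, then almost surely $(\hat U^2_t)^+\le(\hat U^1_t)^+$ for all $t$.
\item For all but countably many $q$, every strategy that is optimal at rate $q$ satisfies $\hat U^+=(\hat U^{F_q})^+$ almost surely.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $Y$ as in Lemma \ref{lem:ver}, define the finite quantities
\[
A(Y):=\E\int_0^\infty e^{-q't}f^{q'}(Y_t)\,\dd t,\qquad\Gamma(Y):=(q'-q)\,\E\int_0^\infty e^{-q't}V_*^q(Y_t)\,\dd t.
\]
Since $\bar v=v$ and $f^q=f^{q'}+(q'-q)p$, that lemma gives
\[
\Lambda_q(Y;e^{-q't})=v^q(x)-A(Y)-\Gamma(Y)\ge0,\qquad\Lambda_{q'}(Y;e^{-q't})=v^{q'}(x)-A(Y)\ge0.
\]
The second expression vanishes for $Y=\hat U^2$ by optimality. The first vanishes for $Y=\hat U^1$, because $\Lambda_q(\hat U^1;e^{-qt})=0$ and $\Lambda_q(\hat U^1;e^{-qt}-e^{-q't})\ge0$. Hence
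\[
(A+\Gamma)(\hat U^1\vee\hat U^2)\le(A+\Gamma)(\hat U^1),\qquad A(\hat U^1\wedge\hat U^2)\le A(\hat U^2).
\]
When we add these inequalities the terms in $A$ cancel, leaving $\Gamma(\hat U^1\vee\hat U^2)\le\Gamma(\hat U^1)$. But $V_*^q(y)-V_*^q(z)\ge y^+-z^+$ for all real $z\le y$. So $(\hat U^2)^+\le(\hat U^1)^+$ almost everywhere, and right-continuity gives the claim.

(ii) By (i), the function $q\mapsto\E\int_0^\infty e^{-t}\arctan\big((\hat U_t^{F_q})^+\big)\dd t$ is nonincreasing, so it has countably many discontinuities. Let $q$ be a continuity point and let $U$ be optimal at rate $q$. By (i), both $\hat U^+$ and $(\hat U^{F_q})^+$ lie between $(\hat U^{F_{q+\delta}})^+$ and $(\hat U^{F_{q-\delta}})^+$. Letting $\delta\downarrow0$ shows that they agree.
\end{proof}

\section{Examples}\label{sec:ex}

We first apply Theorems \ref{thm:hjb} and \ref{thm:main} to bound the number of bands in regime-switching models. We then show that general closed sets are needed in Theorem \ref{thm:main}.

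\subsection{Refracted models with claims}

On a gap $(b,a)$ of $F_q$ the function $h$ is explicit:
\begin{equation}\label{hgap}
-h(y)=f(y)-qv(b)+\int\big(v(y+z)-v(y)\big)\,\Pi(\dd z),\qquad b<y<a.
\end{equation}
To see this, let $\theta$ be the minimum of $t$ and the exit time from a compact neighbourhood of $y$ inside the gap. By \eqref{mart} and \eqref{dynkin},
\[
v(y)=\E_y\Big[e^{-q\theta}v(X_\theta)+\int_0^\theta e^{-qs}(f+h)(X_s)\,\dd s\Big].
\]
On $[0,\theta]$ the process $v(X)$ changes only by a jump out of the gap. Applying the compensation formula, dividing by $t$ and letting $t\downarrow0$ gives \eqref{hgap} wherever both sides are continuous. This excludes only countably many points, and both sides are right-continuous.

\begin{prop}
Let $\cP$ have $m$ points, and call the components of $(0,\infty)\setminus\cP$ regimes. Suppose that $\mu(y)-qy$ is concave and nonincreasing on each regime, and that $Z$ has no upward jumps.
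\begin{enumerate}
\item If $\bar\Pi(y):=\Pi((-\infty,-y))$ is positive and log-convex on $(0,\infty)$, then $F_q$ has at most $2m+2$ components.
\item If $Z=0$, then $F_q$ has at most $m+1$ components.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For a barrier $b$ and $y>b$, put
\[
H_b(y):=f(y)-qv(b)-\int_{[0,b]}\bar\Pi(y-u)\,\dd v(u),
\]
where $\dd v$ has mass $v(0)$ at $0$. By \eqref{hgap}, $H_b=-h\le0$ on the gap above $b$. Using right derivatives, within a regime we have
\[
\frac{H_b'(y)}{\bar\Pi(y)}=\frac{\mu'(y)-q}{\bar\Pi(y)}-1+\int_{[0,b]}\frac{-\bar\Pi'(y-u)}{\bar\Pi(y-u)}\cdot\frac{\bar\Pi(y-u)}{\bar\Pi(y)}\,\dd v(u).
\]
The right side is nonincreasing in $y$. If $b$ lies in a regime, then $H_b(b+)=0$ by Theorem \ref{thm:hjb}(iii). So $H_b'$ cannot be positive just above $b$, and $H_b\le0$ on the rest of that regime. A second barrier $b'>b$ in the same regime would satisfy $v(b')>v(b)$, and therefore
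\[
0=H_{b'}(b'+)\le H_b(b')-q\big(v(b')-v(b)\big)<0.
\]
So each of the $m+1$ regimes contains at most one barrier. All other barriers lie in $\{0\}\cup\cP$.

(ii) Here $H_b=f-qv(b)$ is nonincreasing on each regime and $H_b(b+)\le0$. The same argument therefore applies also when $b$ is the left endpoint of a regime.
\end{proof}

For $m=1$, part (ii) shows that a barrier or two-band strategy is optimal in the model of \cite{GLZ} without skewness, for all values of the other parameters. This agrees with the tables in that paper.

\subsection{A Cantor set of bands}

Let $q=1$ and $\mu=\sigma=0$. Gains of size $c=71/12$ arrive at rate $1$. Claims arrive at rate $1$ and are distributed as $\xi=1+\zeta/2$, where $\zeta$ has the Cantor distribution on $[0,1]$. For $y\ge0$ put
\[
\psi(y):=-2y+\E(y-\xi)^++3\PP(\xi\le y),\qquad w:=3+\tfrac13\cM\psi,\qquad V:=p+w.
\]
The function $\psi$ is continuous, $\psi(0)=0$, and $\psi$ is strictly decreasing on every interval that misses the support of $\xi$. Since $\PP(\xi>3/2-t)\ge t$ for $t\le1/2$, its maximum is $\psi(3/2)=1/4$. So $w=3$ on $[0,1]$ and $w=37/12$ on $[3/2,\infty)$. The points of increase of $w$ in $(0,\infty)$ form a nonempty perfect subset $K$ of the support of $\xi$.

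Direct substitution gives
\[
V(y+c)+\E V(y-\xi)-3V(y)=\psi(y)-\cM\psi(y)+\E\big[w(y-\xi)-3;\,\xi\le y\big].
\]
For $y\le2$ the last term is zero. For $y>2$ it is at most $1/12$, while $\psi(y)=7/4-y<-1/4$. So the left side is nonpositive everywhere and zero on $F:=\{0\}\cup K$.

Between jumps the surplus moves only through dividends, and $w$ is nondecreasing. Hence $e^{-t}V(U_t)+\int_{[0,t]}e^{-s}\,\dd D_s$, stopped at ruin, is a supermartingale for every strategy. It is a martingale for $\pi_F$, which pays down to the nearest point of $F$ at time $0$ and after each jump. Thus $V_*=V$ and $F_q=\{0\}\cup K$.

Here $F_q$ has uncountably many components. The function $V_*-p$ is continuous and nonconstant on $[0,\infty)$, although $V_*'=1$ almost everywhere.

\appendix
\section{Proofs}\label{app}

We use the occupation time formula, the Meyer--Tanaka formula and dominated convergence for stochastic integrals, as in \cite[Chapter IV]{Pro}. Recall that $|\mu(y)|+|\sigma(y)|\le C(1+y^+)$ on $\mathbb R$.

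\subsection{Proof of Lemma \ref{lem:sde}}\label{app1}

A semimartingale $U$ with continuous martingale part $\int\sigma(U)\,\dd B$ satisfies $\int\one_\cP(U_t)\sigma(U_t)^2\dd t=0$ by the occupation time formula. So it spends no time in $\cP$.

We next prove comparison, by a local time argument in the manner of \cite{LG}. Take $S=0$ for simplicity. Let $(U,D)$ solve \eqref{sde} with $D$ nondecreasing, let $X$ be any uncontrolled solution, and put $Q:=X-U$. On $\{Q\neq0\}$ set $\alpha:=(\mu(X)-\mu(U))/Q$ and $\beta:=(\sigma(X)-\sigma(U))/Q$, and elsewhere set both to $0$. Then $\beta$ is bounded. If $\alpha$ is locally integrable, It\^o's formula gives
\begin{equation}\label{lin}
Q_t=\mathcal E_t\Big(Q_0+\int_{(0,t]}\mathcal E_s^{-1}\dd D_s\Big),\qquad\mathcal E_t:=\exp\Big(\int_0^t\big(\alpha_s-\tfrac12\beta_s^2\big)\dd s+\int_0^t\beta_s\,\dd B_s\Big).
\end{equation}
This yields (ii), pathwise uniqueness and the strict inequality in (iii).

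To check local integrability, write $\mu$ as a Lipschitz function plus finitely many steps. Fix $a\in\cP$, and choose $\delta,c>0$ so that $\sigma$ has constant sign and $|\sigma|\ge c$ on $[a-\delta,a+\delta]$. It suffices to integrate $1/|Q|$ over the set $J$ of times at which $0<|Q_t|<\delta$ and $a$ lies between $U_t$ and $X_t$. For $u\in[0,1]$ let $Y^u:=U+uQ$. On $J$, the diffusion coefficient of $Y^u$ has modulus at least $c$, and
\[
\frac1{|Q_t|}\le\liminf_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^1\one_{\{|Y^u_t-a|<\varepsilon\}}\,\dd u.
\]
Let $\theta:=N\wedge\inf\{t:|X_t|+|U_t|+D_t>N\}$. Fatou's lemma and the occupation time formula give
\[
\E\int_{J\cap[0,\theta)}\frac{\dd t}{|Q_t|}\le\frac2{c^2}\sup_{u,y}\E L^y_\theta(Y^u),
\]
where $L^y$ denotes local time. On $[0,\theta)$, $Y^u-Y^u_0$ agrees with the sum of an $L^2$-bounded martingale and a process of integrable variation, with bounds independent of $u$. By the Meyer--Tanaka formula the supremum is finite. Now let $N\to\infty$.

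Existence is classical for Lipschitz $\mu$. In general, take Lipschitz functions $\mu_j\ge\mu$ that decrease in $j$ and equal $\mu$ outside the $1/j$-neighbourhood of $\cP$. Apply \eqref{lin} with a difference of drifts playing the role of $D$. It shows that the corresponding solutions decrease, and that they stay above the solution for a Lipschitz minorant of $\mu$. Call the limit $X$. The stochastic integrals converge, and the drift terms are locally Lipschitz in time, uniformly in $j$. So $X$ is a semimartingale with continuous martingale part $\int\sigma(X)\,\dd B$, and it spends no time in $\cP$. The drift terms therefore converge to $\int\mu(X)\,\dd t$, and $X$ is a strong solution. It depends measurably on the starting point, and uniqueness gives the strong Markov property. This proves (i).

Since $\mu$ is right-continuous, the decreasing limit of the $X^{y_n}$ solves the equation started from $x$. By uniqueness it is $X^x$, which completes (iii).

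For (iv), note that $\E\sup_{s\le1}Z_s^+<\infty$ by (H2). Let $m(t)<\infty$ be the expected supremum of $X^+$ up to the minimum of $t$ and the first passage time above $N$. The Burkholder--Davis--Gundy inequality gives
\[
m(t)\le x^++C+C\sqrt t\,\big(1+m(t)\big),\qquad t\le1.
\]
Letting $N\to\infty$ proves the first bound for small $t$, and the Markov property extends it to all $t$. For $x\ge0$ and $t\le1$, the same estimate gives
\[
\E_x|X_t^+-x|\le C\sqrt t\,(1+x)+\E Z_t^++\E(Z_t^-\wedge x),
\]
which proves the second claim. For the third, apply It\^o's formula to $\chi(X-x)$ up to the first time at which $|X-x|\ge\delta$. Here $\chi$ is smooth, $0\le\chi\le1$, $\chi(0)=0$ and $\chi=1$ outside $(-\delta,\delta)$. The generator applied to $\chi(\cdot-x)$ is bounded, uniformly for $x$ in a compact set. \qed

\subsection{Proof of Lemma \ref{lem:run}}\label{app2}

For $0<s\le T$ we have $U_{s-}\ge0$. By \eqref{adm}, $U_{s-}+\Delta Z_s<0$ holds exactly when $s=T$ and $U_T<0$, and then $U_T=U_{T-}+\Delta Z_T$. This gives $U_T^-\le|\Delta Z_T|$, and \eqref{comp} follows from the compensation formula. It also gives
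\[
U^+_{t\wedge T}=U_{t\wedge T}+\sum_{0<s\le t\wedge T}(U_{s-}+\Delta Z_s)^-.
\]
Substitute \eqref{sde}, use $z+(y+z)^-=(y+z)^+-y$ for the jumps with $|z|>1$, and compensate the sums. This shows that \eqref{mart} is a local martingale starting from $x$. It is a martingale by $U\le X$, Lemma \ref{lem:sde}(iv), the Burkholder--Davis--Gundy inequality, \eqref{comp} and the bound $|(y+z)^+-y|\le z^++y$.

Since $U_T^+=0$, the function $u(t):=\E[U_t;t<T]$ satisfies $u(t)\le x+1+Ct+q_0\int_0^tu(s)\,\dd s$. Gronwall's lemma gives the stated bound. Integration by parts gives
\[
e^{-qt}u(t)+\E\int_{[0,t\wedge T]}e^{-qs}\,\dd D_s=x+\E\int_0^{t\wedge T}e^{-qs}f(U_s)\,\dd s,
\]
and \eqref{run} follows as $t\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:zero}}\label{app3}

Suppose that $0\in I$ and $k(0)=\infty$. Let $m(\cdot):=\E_0\int_0^\tau\one_{\{X_t\in\cdot\}}\dd t$. By \eqref{comp}, $\int k\,\dd m\le1$ and $\int\nu\,\dd m\le1$. In particular $m(\{0\})=0$, so $X$ is positive at some time before $\tau$. Choose $\varepsilon_0\in(0,1)$ with $\nu(\varepsilon_0)>0$ such that $X$ reaches $[\varepsilon_0,\infty)$ before $\tau$ with probability $c>0$.

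Let $K:=C+k$, where $C\ge1$ bounds $g$ on $[0,1]$. Stopping \eqref{mart} when $X$ reaches $[\varepsilon,\infty)$ gives
\[
c\varepsilon\le\int_{(0,\varepsilon)}K\,\dd m,\qquad\varepsilon\le\varepsilon_0.
\]
The function $\rho(\varepsilon):=\inf_{0<y\le\varepsilon}\nu(y)/K(y)$ is nonincreasing. Integrating the last inequality over its level sets,
\[
c\int_0^{\varepsilon_0}\rho(\varepsilon)\,\dd\varepsilon\le\int_{(0,\varepsilon_0)}\rho K\,\dd m\le\int\nu\,\dd m\le1.
\]
Hence $\varepsilon\rho(\varepsilon)\to0$ as $\varepsilon\downarrow0$. For $y\le\varepsilon$ we have $K(y)\le K(\varepsilon)+\varepsilon\nu(y)$, so $1/\rho(\varepsilon)\le K(\varepsilon)/\nu(\varepsilon)+\varepsilon$. It follows that $\nu/K\le2\rho$ near $0$. Thus $\nu/K=-(\log K)'$ is integrable near $0$, which contradicts $K(0+)=\infty$. \qed

\subsection{Proof of Lemma \ref{lem:fr}}\label{app4}

With $c:=q-q_0>0$ we have $-C(1+p)\le f\le C-cp+k$. By \eqref{comp}, $f_r\le Cr$. Then \eqref{res} gives $rR_{q+r}p\le p+C$, and hence $f_r\ge-C(1+p)$.

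Let $\varepsilon>0$ and $\theta:=\inf\{t:X_t<\varepsilon\}$. By Lemma \ref{lem:sde}(iii) and (iv), $r\E_ye^{-r\theta}\le r\E_{2\varepsilon}e^{-r\theta}\le C_\varepsilon$ for $y\ge2\varepsilon$. The strong Markov property and \eqref{comp} give
\begin{equation}\label{small}
\sup_{y\ge2\varepsilon}rR_{q+r}\big(k\one_{[0,\varepsilon)}\big)(y)\le C_\varepsilon\,\E\sup_{s>0}e^{-rs}\big(|\Delta Z_s|\wedge1\big).
\end{equation}
The right side is bounded and tends to $0$ as $r\to\infty$. Taking $\varepsilon=1/2$ and using \eqref{res}, we get $f_r(y)\le C-c\,(y+f_r(y)/r)$ for $y\ge1$. So $f_r(y)\le0$ for $y\ge y_0:=1\vee(C/c)$, which completes (i).

For (ii), let $K\subset I$ be compact. If $0\in I$, take $\varepsilon=0$. Otherwise take $\varepsilon>0$ with $K\subset[2\varepsilon,\infty)$. By \eqref{small} it suffices to treat $\tilde f:=f-k\one_{[0,\varepsilon)}$, which equals $f$ on $K$. This function has linear growth, by Lemma \ref{lem:zero} when $\varepsilon=0$. So $|rR_{q+r}\tilde f|\le C(1+p)$.

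Suppose also that $K\cap\cP=\emptyset$. For each $\delta>0$ we then have $|\tilde f(z)-\tilde f(y)|\le\delta+C_\delta|z-y|$ for $y\in K$ and $z\ge0$. Moreover $\PP_y(\tau\le t)\le\PP_{\min K}(\tau\le t)\to0$ as $t\downarrow0$. By Lemma \ref{lem:sde}(iv), $\E_y[\tilde f(X_t);t<\tau]\to f(y)$ uniformly on $K$. Integrate against $re^{-(q+r)t}$, using the growth bound in Lemma \ref{lem:run} for $t$ away from $0$. \qed

\subsection{Proof of Lemma \ref{lem:lim}}\label{app5}

Write $Y:=U+D$. We first show that \eqref{adm} is equivalent to
\begin{equation}\label{adm2}
D_s\le\max\Big\{D_{t-},\ \sup_{t\le u\le s}Y_u\Big\}\qquad\text{for all }0\le t\le s.
\end{equation}
If \eqref{adm} holds and $D_s>D_{t-}$, there are times $u\in[t,s]$ with $U_u\ge0$ and $D_u$ arbitrarily close to $D_s$. This gives \eqref{adm2}. Conversely, if \eqref{adm2} holds and $U_t<0$, then $D$ is continuous at $t$ and constant on a right neighbourhood of $t$. Such times form a $\dd D$-null set.

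Put $\mu(-\infty):=\mu(0)$ and $\sigma(-\infty):=\sigma(0)$. By right-continuity, $\mu(U^n)\to\mu(\bar U)$ and $\sigma(U^n)\to\sigma(\bar U)$, and all these processes are bounded by $C(1+X^+)$. So along a subsequence $Y^n:=U^n+D^n$ converges almost surely, locally uniformly, to
\[
Y:=x+\int_0^\cdot\mu(\bar U_s)\,\dd s+\int_0^\cdot\sigma(\bar U_s)\,\dd B_s+Z.
\]
By \eqref{adm2} with $t=0$, the nondecreasing process $\bar D:=\lim D^n=Y-\bar U$ is finite. Set $D_t:=\bar D_{t+}$ and $U:=Y-D$. Then $U_t=\bar U_{t+}\le\bar U_t$, with equality outside a countable set, so $(U,D)$ solves \eqref{sde}. From $U^n\ge\bar U$ we get $D^n\le\bar D+Y^n-Y$, and hence $\limsup_nD^n_{t-}\le D_{t-}$. Therefore \eqref{adm2} passes to the limit, and $\pi=(U,D)$ is admissible.

The ruin times $T^n$ decrease and are at least $T$. If $U_t<0$, then $\bar U_s<0$ for some $s$ arbitrarily close to $t$, and so $U^n_s<0$ for large $n$. Thus $T^n\downarrow T$.

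It remains to pass to the limit in \eqref{run}. The part with integrand $g-q_np$ converges by right-continuity and dominated convergence, since $0\le U^n\le X$ before $T^n\le\tau$. For the part with integrand $k$, Fatou's lemma gives the lower bound. For the upper bound use \eqref{comp}, in which the random variable
\[
e^{-q_nT^n}(U^n_{T^n})^-\one_{\{T^n<\infty,\ \Delta Z_{T^n}\ge-1\}}
\]
is at most $1$. If $T^n=T<\infty$ eventually, then $(U^n_T)^-\le U_T^-$. If $T^n>T$ for all $n$, then $(U^n_{T^n})^-\le|\Delta Z_{T^n}|\to0$ by right-continuity of $Z$. The reverse Fatou lemma gives the upper bound. \qed

\end{document}
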